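\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Res}{\mathcal{R}}
\DeclareMathOperator{\ord}{ord}

\def\I{\mathrm{i}}
\def\D{{\mathbb D}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}

\begin{document}

\title[The exponential transform by reflection]
{A short proof of the formula for the exponential transform of
multi-sheeted algebraic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gustafsson and Tkachev expressed the extended exponential transform of
a multi-sheeted algebraic domain as an elimination function times eight
factors built from the Schwarz function. We obtain their formula from
one application of Stokes' theorem. The point is to divide one of the
two functions in the integrand by its reflection, which leaves the
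integral unchanged and removes the boundary term. The argument works for
a general pair of meromorphic functions on the double. The slit sphere
and the ellipse serve as examples.
\end{abstract}

\maketitle


\section{Introduction}

The exponential transform of a bounded domain $\Omega\subset\C$,
$$
E_\Omega(z,w)=\exp\Bigl[\frac{1}{2\pi\I}\int_\Omega
\frac{d\zeta}{\zeta-z}\wedge\frac{d\bar\zeta}{\bar\zeta-\bar w}\Bigr],
$$
originates in operator theory \cite{CP74}. M.~Putinar \cite{P94},
\cite{P96} found that it is rational near infinity when $\Omega$ is a
quadrature domain. B.~Gustafsson and V.~Tkachev \cite{GT09} identified
this rational function with a resultant on the Schottky double of
$\Omega$. In \cite{GT11} they extended the identification to branched
coverings of the sphere, to four variables, and to all regimes of these
variables. The resultant is then accompanied by eight further factors.
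Our purpose is to give a short proof of this last theorem.

The only earlier proof known to us is the original one, and it has three
stages. First a modified transform is shown to be rational, by
continuation across the boundary curve in each of the four variables.
This reduces the problem to four nearby points over which the number of
sheets is minimal. Next the resultant is written as the integral of a
current, by a theorem from \cite{GT09}. Finally that integral is turned
into the exponential transform by two integrations by parts, with cases
according to the minimal number of sheets. The shorter argument in
\cite{GT09} and \cite[Section~5]{G12} covers bounded domains and large
values of $z$ and $w$.

The proof below needs neither the rationality step nor an integral
formula for the resultant, and the number of sheets plays no role in it.
The idea can be seen in the unit disk $\D$, say for $0<|w|<1<|z|$ and
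$z\bar w\ne1$. Replace $\zeta-z$ by
$$
\hat u(\zeta)=\frac{\zeta-z}{1/\bar\zeta-z},
$$
that is, replace $d\zeta/(\zeta-z)$ by $d\hat u/\hat u$. The integral
does not change, because the new denominator is antiholomorphic. But
$\hat u=1$ on $\partial\D$, so after integration by parts only three
points contribute: the zero $w$ of $\bar\zeta-\bar w$, and the points
$1/\bar z$ and $0$, around which $\hat u$ has winding numbers $1$ and
$-1$. The outcome is the known value \cite{GP98}
$$
E_\D(z,w)=\hat u(w)\cdot\frac{1/z-\bar w}{0-\bar w}=1-\frac wz .
$$
The general case is the same computation.

The tools are old. Cutting a surface to make a logarithm single-valued is
the classical route to Weil's reciprocity law \cite[p.~242]{GH78}, and
cuts along the preimage of an arc are used in \cite{GT11}. Our
application of Stokes' theorem is an elementary instance of the relation
between monodromy and curvature for the symbol of A.~Beilinson
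\cite{B80} and P.~Deligne \cite{D91} (see \cite[Section~2]{O25} for a
summary), although we use no result from that theory. The fact that
quotients like $\hat u$ equal one on the boundary is what gives
continuity in the first stage of the proof in \cite{GT11}. What we add is
the observation that such a quotient can be put under the integral sign,
after which the cuts may run into the boundary at no cost.

Sections~\ref{sec:exp} and \ref{sec:multi} recall the definitions.
Section~\ref{sec:main} states the theorem together with a more general
version, and Section~\ref{sec:proof} proves both. Two examples are worked
out in Section~\ref{sec:examples}.


\section{The exponential transform and the elimination function}
\label{sec:exp}

Let $\rho$ be a bounded measurable function on the Riemann sphere $\P$
and let $z,w,a,b\in\P$ be distinct. The \emph{extended exponential
transform} of $\rho$ is
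\begin{multline}\label{defE}
E_\rho(z,w;a,b)\\
=\exp\Bigl[\frac{1}{2\pi\I}\int_\P\rho(\zeta)
\Bigl(\frac{d\zeta}{\zeta-z}-\frac{d\zeta}{\zeta-a}\Bigr)\wedge
\Bigl(\frac{d\bar\zeta}{\bar\zeta-\bar w}
-\frac{d\bar\zeta}{\bar\zeta-\bar b}\Bigr)\Bigr],
\end{multline}
where a term belonging to the point $\infty$ is left out. As long as the
four points stay apart, the integrand is at most a constant times the
spherical area element divided by the distance from $\zeta$ to the
nearest of them. Disks of radius $\delta$ therefore contribute
$O(\delta)$, uniformly, and so $E_\rho$ is continuous on the set of
distinct quadruples.

On a compact Riemann surface $M$, write $(h)=\sum_p(\ord_ph)\,p$ for the
divisor of a meromorphic function $h$. For a divisor $D=\sum n_pp$ and
any function $g$ which is finite and nonzero at its points, put
$g(D)=\prod g(p)^{n_p}$. Following \cite{GT09}, the \emph{resultant} and
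the \emph{extended elimination function} of meromorphic functions $f$,
$g$ are
$$
\Res(f,g)=g((f)),\qquad
\mathcal E_{f,g}(z,w;a,b)=\Res\Bigl(\frac{f-z}{f-a},\frac{g-w}{g-b}\Bigr).
$$
A factor such as $f-\infty$ is to be replaced by $1$. Nothing about
resultants will be needed beyond these definitions.


\section{Multi-sheeted algebraic domains}\label{sec:multi}

Let $M_+$ be the interior of a compact bordered Riemann surface with
boundary $\Gamma$, and let $M=M_+\cup\Gamma\cup M_-$ be its double. The
anticonformal involution $J$ of $M$ fixes $\Gamma$ pointwise and
interchanges $M_+$ and $M_-$. The parts of a divisor $D$ which lie in
$M_\pm$ are denoted $D_\pm$. With a nonconstant meromorphic function $h$
on $M$ we associate
$$
h^*=\overline{h\circ J},\qquad \hat h=\frac{h}{h\circ J}.
$$
The first of these is meromorphic, with $\ord_ph^*=\ord_{Jp}h$. The
second is not meromorphic, but it equals $1$ on $\Gamma$.

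A \emph{multi-sheeted algebraic domain} \cite{GT11} is a pair $(M_+,f)$
with $f$ nonconstant and meromorphic on $M$. For
$c\in\P\setminus f(\Gamma)$ let $p_1,\dots,p_{\rho(c)}$ be the solutions
of $f(p)=c$ in $M_+$, listed with multiplicities. This defines the
counting function $\rho$. The Schwarz function $S=f^*\circ f^{-1}$ takes
the value $f^*(p_j)$ on the sheet of $p_j$. An exponent $\rho(c)$ stands
for a product over these sheets: for a rational function $R$,
\begin{equation}\label{convention}
R(S(c))^{\rho(c)}=\prod_{j=1}^{\rho(c)}R(f^*(p_j)),\qquad
R(\overline{S(c)})^{\rho(c)}=\prod_{j=1}^{\rho(c)}R(f(Jp_j)).
\end{equation}


\section{Statement of the main result}\label{sec:main}

\begin{theorem}[Gustafsson and Tkachev \cite{GT11}]\label{thm:main}
For every multi-sheeted algebraic domain $(M_+,f)$ and all distinct
$z,w,a,b\in\P\setminus f(\Gamma)$,
\begin{equation}\label{main}
\begin{split}
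E_\rho(z,w;a,b)={}&\mathcal E_{f,f^*}(z,\bar w;a,\bar b)\\
&\cdot\Bigl(\frac{\bar z-\bar w}{S(z)-\bar w}\cdot
\frac{S(z)-\bar b}{\bar z-\bar b}\Bigr)^{\rho(z)}\\
&\cdot\Bigl(\frac{w-z}{\overline{S(w)}-z}\cdot
\frac{\overline{S(w)}-a}{w-a}\Bigr)^{\rho(w)}\\
&\cdot\Bigl(\frac{\bar a-\bar b}{S(a)-\bar b}\cdot
\frac{S(a)-\bar w}{\bar a-\bar w}\Bigr)^{\rho(a)}\\
&\cdot\Bigl(\frac{b-a}{\overline{S(b)}-a}\cdot
\frac{\overline{S(b)}-z}{b-z}\Bigr)^{\rho(b)}.
\end{split}
\end{equation}
\end{theorem}

We have paired the eight factors of \cite{GT11} into cross-ratios, so
that the value $\infty$ needs no special attention. Call the quadruple
\emph{exceptional} if some $p\in M$ satisfies both $f(p)\in\{z,a\}$ and
$f^*(p)\in\{\bar w,\bar b\}$. For given $z$ and $a$ this requires $w$ or
$b$ to lie in a certain finite set. At an exceptional quadruple the right
member of (\ref{main}) takes the form $0\cdot\infty$, and it is to be read
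as a limit from non-exceptional ones.

The theorem is a special case of the following identity, in which the two
functions need not come from the same $f$.

\begin{theorem}\label{thm:uv}
Let $u$ and $v$ be nonconstant meromorphic functions on $M$ without zeros
or poles on $\Gamma$. Assume that $(u)_+$ has no point in common with
$(v)_+$, and that $(u)$ has no point in common with $(v^*)$. Then
\begin{equation}\label{uv}
\exp\Bigl[\frac{1}{2\pi\I}\int_{M_+}
\frac{du}{u}\wedge\frac{d\bar v}{\bar v}\Bigr]
=\Res(u,v^*)\cdot\hat u((v)_+)\cdot\overline{\hat v((u)_+)}.
\end{equation}
\end{theorem}


\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:uv}]
Let $A$ be the set of zeros and poles of $u$ and of $u\circ J$ in $M_+$,
and let $B$ be that of $v$. By assumption $A\cap B=\emptyset$. In
particular the integrand in (\ref{uv}) is $O(1/|t|)$ in a local
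coordinate $t$ centered at any of its singularities, so the integral
converges absolutely.

\emph{The reflection.} The form
$$
\omega=\frac{d\hat u}{\hat u}=\frac{du}{u}-\frac{d(u\circ J)}{u\circ J}
$$
is smooth and closed on $(M_+\cup\Gamma)\setminus A$. It vanishes along
$\Gamma$, where $\hat u=1$. Since $u\circ J$ and $\bar v$ are both
antiholomorphic,
\begin{equation}\label{same}
\omega\wedge\frac{d\bar v}{\bar v}=\frac{du}{u}\wedge\frac{d\bar v}{\bar v}.
\end{equation}
Near $p\in A$ we have
$\omega=(\ord_pu)\,dt/t-(\ord_{Jp}u)\,d\bar t/\bar t$ up to a smooth
form. Hence the period of $\omega$ around $p$ is $2\pi\I n_p$, where
$$
n_p=\ord_pu+\ord_{Jp}u .
$$

\emph{The cut.} Choose a ray $\ell=\{re^{\I\theta}:0<r<\infty\}$ which
misses $v(A)$ and the critical values of $v$, with $\theta$ a regular
value of $\arg v:\Gamma\to\R/2\pi\Z$. Almost every $\theta$ will do. Then
$v^{-1}(\ell)$ consists of finitely many disjoint smooth arcs, each
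running from a pole of $v$ to a zero, which avoid $A$ and are transversal
to $\Gamma$. A zero or pole of order $k$ is an endpoint of $k$ arcs. Let
$\sigma$ be the $1$-chain formed by the parts of these arcs in $M_+$.
Then $\partial\sigma$ is $(v)_+$ plus a divisor on $\Gamma$. As
$\hat u=1$ on $\Gamma$,
\begin{equation}\label{cut}
\exp\int_\sigma\omega=\hat u(\partial\sigma)=\hat u((v)_+).
\end{equation}
Off the cut put $L=\log|v|-\I\arg v$ with $\theta<\arg v<\theta+2\pi$,
so that $e^L=\bar v$. On the left bank of $\sigma$ we have
$\arg v=\theta+2\pi$, and on the right bank $\arg v=\theta$.

\emph{Stokes' theorem.} Cut $M_+$ along $\sigma$, remove disks
$|t|<\varepsilon$ around the points of $A\cup B$, and integrate $L\omega$
over the boundary of what remains. As $\varepsilon\to0$,
\begin{itemize}
\item $\Gamma$ contributes nothing;
\item the two banks of $\sigma$ together contribute
$-2\pi\I\int_\sigma\omega+o(1)$;
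\item the clockwise circle around $p\in A$ contributes
$-2\pi\I n_pL(p)+o(1)$;
\item a circle around a point of $B$ contributes
$O(\varepsilon|\log\varepsilon|)$.
\end{itemize}
By (\ref{same}), $d(L\omega)=-\frac{du}{u}\wedge\frac{d\bar v}{\bar v}$.
Therefore
$$
\frac{1}{2\pi\I}\int_{M_+}\frac{du}{u}\wedge\frac{d\bar v}{\bar v}
=\int_\sigma\omega+\sum_{p\in A}n_pL(p).
$$
Exponentiating, and using (\ref{cut}) and $\bar v(p)=v^*(Jp)$, we get
\begin{equation}\label{reduced}
\exp\Bigl[\frac{1}{2\pi\I}\int_{M_+}
\frac{du}{u}\wedge\frac{d\bar v}{\bar v}\Bigr]
=\hat u((v)_+)\cdot\bar v((u)_+)\cdot v^*((u)_-).
\end{equation}
This is (\ref{uv}), because $\bar v=v^*\,\overline{\hat v}$ and
$v^*((u)_+)\,v^*((u)_-)=\Res(u,v^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $E_\rho$ is continuous, it suffices to treat non-exceptional
quadruples. For these the functions
\begin{equation}\label{choice}
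u=\frac{f-z}{f-a},\qquad v=\frac{f-w}{f-b}
\end{equation}
satisfy the assumptions of Theorem~\ref{thm:uv}. The substitution
$\zeta=f(p)$ in (\ref{defE}) shows that the left member of (\ref{uv}) is
$E_\rho(z,w;a,b)$, and $\Res(u,v^*)$ is
$\mathcal E_{f,f^*}(z,\bar w;a,\bar b)$ by definition. At a point $p$
with $f(p)=c$,
$$
\hat u(p)=\frac{c-z}{f(Jp)-z}\cdot\frac{f(Jp)-a}{c-a},\qquad
\overline{\hat v(p)}=\frac{\bar c-\bar w}{f^*(p)-\bar w}\cdot
\frac{f^*(p)-\bar b}{\bar c-\bar b}.
$$
Now $(v)_+$ consists of the points of $M_+$ over $w$ minus those over
$b$. So, by (\ref{convention}), $\hat u((v)_+)$ is the product of the
factors in (\ref{main}) with exponents $\rho(w)$ and $\rho(b)$. Likewise
$(u)_+$ consists of the points over $z$ minus those over $a$, and
$\overline{\hat v((u)_+)}$ is the product of the factors with exponents
$\rho(z)$ and $\rho(a)$.
\end{proof}

\begin{remark}
Formula (\ref{main}) also holds when some of the four points lie on
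$f(\Gamma)$, if $\rho$ counts preimages in the open surface $M_+$.
Indeed, redefine $\hat u$ and $\hat v$ to be $1$ on $M_-$. They remain
continuous across $\Gamma$ away from their singular points, and the last
two factors in (\ref{uv}) become $\hat u((v))$ and
$\overline{\hat v((u))}$. The full divisors of the functions
(\ref{choice}) move continuously with the four points. Hence both members
of (\ref{main}) are continuous at every distinct non-exceptional
quadruple in $\P$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:uv} allows $(u)$ and $(v)$ to meet in $M_-$. If $f$ has
no poles in $M_+\cup\Gamma$ we may therefore take $u=f-z$ and $v=f-w$,
with $z$ and $w$ generic. This is the case $a=b=\infty$:
$$
E_\rho(z,w)=\Res(f-z,f^*-\bar w)
\Bigl(\frac{\bar z-\bar w}{S(z)-\bar w}\Bigr)^{\rho(z)}
\Bigl(\frac{w-z}{\overline{S(w)}-z}\Bigr)^{\rho(w)}.
$$
For large $z$ and $w$ only the resultant remains, which is the theorem of
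\cite{GT09} mentioned in the introduction.
\end{remark}

\begin{remark}
Weil's reciprocity law was not used, and for the pair $u$, $v^*$ it is a
consequence of (\ref{uv}). Interchanging $u$ and $v$ conjugates the left
member, and it conjugates the product of the last two factors. Thus
$\Res(u,v^*)=\overline{\Res(v,u^*)}$, which says that
$v^*((u))=u((v^*))$.
\end{remark}


\section{Examples}\label{sec:examples}

Formula (\ref{reduced}) is often the quickest one to evaluate. We take
$M_+=\D$, $J(\zeta)=1/\bar\zeta$ and $f(\zeta)=\zeta+r/\zeta$ with
$0<r\le1$. Let $u$ and $v$ be given by (\ref{choice}) for a
non-exceptional quadruple, and put
$$
\kappa=\frac{(z-w)(a-b)}{(z-b)(a-w)}.
$$

\subsection{The slit sphere}

For $r=1$ we have $f^*=f$, and $f$ maps each of $M_\pm$ conformally onto
$\P\setminus[-2,2]$. Thus $\rho=1$ almost everywhere. Let $\lambda$ be
obtained from $\kappa$ by replacing $w$, $b$ with $\bar w$, $\bar b$. The
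three factors in (\ref{reduced}) are $\kappa/\lambda$, $\bar\kappa$ and
$\lambda$. Their product is $|\kappa|^2$, the known transform of the
whole sphere \cite[Section~2]{G12}.

\subsection{The ellipse}

For $r<1$ the function $f$ maps $M_-$ conformally onto the exterior of
the ellipse $\Omega$ with semiaxes $1\pm r$. Since $f$ has degree two,
$\rho=1+\chi_\Omega$. Let all four points lie in $\Omega$. Then
$(u)_-=(v)_-=0$ and $u((v))=v((u))=\kappa^2$, so (\ref{reduced}) equals
$|\kappa|^4/(u\circ J)((v))$. From $f-rf^*=(1-r^2)\zeta$ and
$f^*-rf=(1-r^2)/\zeta$ we see that the two values of $\overline{S(w)}$
are the roots of $Q(\,\cdot\,,\bar w)$, where
$$
Q(x,y)=(1-r^2)^2-(x-ry)(y-rx).
$$
The same holds with $b$ in place of $w$. Consequently
$$
E_\rho(z,w;a,b)=|\kappa|^4\,
\frac{Q(z,\bar b)\,Q(a,\bar w)}{Q(z,\bar w)\,Q(a,\bar b)}.
$$
After division by the contribution $|\kappa|^2$ of the full sheet, this
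agrees with the formula $E_\Omega(z,w)=|z-w|^2/Q(z,\bar w)$ for
$z,w\in\Omega$, recorded in \cite[Section~5]{GTlem}.


\end{document}
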